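\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newtheorem*{Notation}{Notation}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\mean}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\dv}{div}
\numberwithin{equation}{section}

\begin{document}
\title{Oscillating graphs and the square peg problem in normed planes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A square in a normed plane is a parallelogram with equal sides and equal diagonals. We show that the square peg problem has a negative answer for an open and dense set of norms on $\RR^2$. For each of these norms there is a rectifiable Jordan curve, smooth away from two points, which inscribes no square. In the Euclidean plane no such curve exists, by a theorem of Asano and Ike. We also find the regularity at which the failure stops. For a generic smooth norm, every Jordan curve formed by two $C^{1,\alpha}$ graphs of small slope inscribes a square if and only if $\alpha\geq\frac13$. Both results come from an exact area identity whose error term is cubic in the oscillation of the slopes.
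\end{abstract}

\section{Squares inscribed in Jordan curves}

A curve inscribes a square if it passes through the four vertices. In 1911 Toeplitz \cite{toeplitz} asked whether every Jordan curve in the Euclidean plane does so, and the question is still open (see \cite{survey} for its history). There have been two main lines of attack. The older one, due to Schnirelmann \cite{schnirelmann}, describes a square by equations between the distances of its vertices and counts solutions modulo two. It needs some control of the curve at small scales, but it makes little use of Euclidean geometry. Stromquist \cite{stromquist} applied it to quadrilaterals with equal sides and equal diagonals on curves in $\RR^n$, and Matschke \cite{matschke} considered more general distance functions. The newer line rests on area. Tao \cite{tao} found a conservation law for the areas swept out by the vertices of a moving square, and used it to treat curves made of two Lipschitz graphs. Symplectic methods \cite{greenelobb} have since led to the theorem of Asano and Ike \cite{asanoike} that every rectifiable Jordan curve inscribes a square.

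The metric form of the question makes sense in any normed plane. A norm looks the same at every place and on every scale, so the difficulty of Toeplitz's problem, that squares on approximating curves may shrink to a point, is fully present. The conservation law, however, may be lost. We can therefore ask whether that law is only a convenient tool or whether the existence of squares depends on it.

This paper answers the square peg problem for normed planes in the negative. Our first main result (Theorem \ref{t-counter}) gives a rectifiable Jordan curve without squares for every norm in an open dense set, and in particular for norms arbitrarily close to the Euclidean one. The second (Theorem \ref{t-recover}) shows that the H\"older regularity of our examples is optimal. To describe them we first need to know how a norm completes a side to a square.

\section{Defining the square map}\label{s-define}

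\begin{Definition}\label{d-square}
Let $N$ be a norm on $\RR^2$. An $N$-square is a parallelogram with distinct vertices $z$, $z+u$, $z+u+v$, $z+v$ such that
\begin{equation}\label{e-square}
N(u)=N(v),\qquad N(v+u)=N(v-u).
\end{equation}
We call $N$ regular if it is smooth away from the origin and its unit circle has positive curvature. For a regular norm, the square map $J$ sends $u\neq0$ to the unique solution $v$ of \eqref{e-square} with $\det(u,v)>0$. A regular norm is conservative if $\dv J$ vanishes identically.
\end{Definition}

Lemma \ref{l-J} shows that $J$ is well defined and smooth. It also shows that for a regular norm any four distinct points with equal sides form a parallelogram, so that Definition \ref{d-square} agrees with the purely metric one. The divergence is the trace of the derivative $dJ$, and so it does not depend on the choice of linear coordinates.

If a regular norm is invariant under the quarter turn, then $J$ is the quarter turn. Such a norm is conservative and its squares are the ordinary ones. On the other hand, we will see that
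\begin{equation}\label{e-example}
N_\delta(x,y):=\left((x^2+y^2)^3+\delta\,xy\,(x^2-y^2)^2\right)^{1/6}
\end{equation}
is regular and not conservative for all small $\delta\neq0$.

It may help to describe the argument informally. Take two nearly horizontal graphs which meet at their endpoints, and slide a square between them with two vertices on the lower graph and a third on the upper graph. The fourth vertex misses the upper graph by a signed amount $D$, which we call the defect. In the Euclidean plane $D$ is, up to a positive factor, the derivative of an area which vanishes at both ends. Hence $D$ has a zero; this is Tao's proof. For a general regular norm we find a corrected area $E$ such that
\[
E'=mD+F,\qquad m\approx1,
\]
where $F$ is \emph{cubic} in the oscillation of the slopes on the scale of the square. If the norm is not conservative, a ripple with two harmonics gives $F$ a non-zero average. We use this average to hold $D$ away from zero while the graphs slowly come together. If the slopes are $\frac13$-H\"older, then $\abs{F}\leq CE$ and Gronwall's inequality shows that this cannot be done.

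\begin{Remark}
Nothing here decides Toeplitz's original question. Our results do restrict the form of a positive solution. Even for rectifiable curves, a proof must use some property of the Euclidean norm which fails for $N_\delta$, however small $\delta$ is.
\end{Remark}

The closest earlier work is \cite{tao}, from which we take the sliding square and the Euclidean case of the identity \eqref{e-tao}. Tao also posed a periodic version of the problem. It was solved affirmatively by Hugelmeyer \cite{hugelmeyer}, and versions with four curves and an area constraint are proved in \cite{naserisadr,valerio}. Proposition \ref{p-periodic} shows that the periodic version fails for every regular norm which is not conservative, even for smooth curves. Positive Euclidean results for non-rectifiable curves can be found in \cite{liouville,lipan}. The use of small rapid oscillations to create a drift is classical in the theory of differential equations \cite{kurzweil}. The exponent $\frac13$ arises from a cubic flux, as it does in the work of Constantin, E and Titi \cite{cet} on energy conservation for the Euler equations. We know of no earlier counterexample to the square peg problem in a normed plane.

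\subsection*{Outline and notation of the paper}

Section \ref{s-background} collects the elementary geometry that we need. The two main theorems are proved in Sections \ref{s-counter} and \ref{s-recover}. They depend on two technical results, the area identity and the periodic construction, which occupy Sections \ref{s-area} and \ref{s-periodic}. Those two sections use only Section \ref{s-background} and, in the case of Section \ref{s-periodic}, the area identity.

\begin{Notation}
Subscripts $1,2$ denote the coordinates of a vector, and $\abs{\cdot}$ is the Euclidean length in the coordinates being used. Constants $C$, and those implied by $O(\cdot)$, may depend on the regular norm and on the coordinates. In Section \ref{s-counter} they may also depend on the exponents $\alpha$ and $p$. We write $\Delta\psi(t):=\psi(t+1)-\psi(t)$, and $\mean{\psi}$ for the mean of a $2\pi$-periodic function. The space of all norms on $\RR^2$ carries the topology of locally uniform convergence.
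\end{Notation}

\section{Normed planes and pairs of graphs}\label{s-background}

For background on normed planes we refer to \cite{msw}. The second condition in \eqref{e-square} is the isosceles orthogonality of James \cite{james}, which is surveyed in \cite{amw}. The existence and uniqueness statements in our first lemma are standard, but the proofs are short enough to include.

\subsection{The square map}

\begin{Lemma}\label{l-J}
Let $N$ be regular. Then $J$ is a well-defined diffeomorphism of $\RR^2\setminus\{0\}$, with $J(tu)=tJ(u)$ for $t\neq0$ and $J(J(u))=-u$. Moreover, every quadrilateral with distinct vertices and sides of equal norm is a parallelogram.
\end{Lemma}
\begin{proof}
Put $n:=\nabla N$. The Gauss map of the unit circle is an orientation-preserving diffeomorphism which commutes with the antipodal map. Hence $\det(n(y),n(z))$ has the sign of $\det(y,z)$.

If $\det(u,v)>0$, then $\det(v,v+u)<0<\det(v,v-u)$, and so
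\begin{equation}\label{e-transverse}
\det\big(n(v),\,n(v+u)-n(v-u)\big)<0 .
\end{equation}
Thus $N(v+u)-N(v-u)$ is strictly monotone as $v$ runs from $u$ to $-u$ along the half circle $\{N(v)=N(u),\ \det(u,v)>0\}$. Its values at the ends are $\pm2N(u)$, so it has exactly one zero. By \eqref{e-transverse} and the implicit function theorem, $J$ is smooth. The two identities follow from uniqueness, and the second provides a smooth inverse.

Now let $0,y,z,y'$ be distinct consecutive vertices with all sides of norm $\ell$. On the circle $\{N=\ell\}$ the function $N(\cdot-z)$ has no critical point off the line $\RR z$. It therefore takes the value $\ell$ at most once on each of the two closed half circles cut out by that line. It follows that $y$ and $y'$ lie strictly on opposite sides. The point $z-y$ is also a solution on the side opposite to $y$, and so $y'=z-y$.
\end{proof}

From now on $N$ is regular unless we say otherwise. We choose a non-zero vector $e_1$, put $e_2:=J(e_1)$, and use $(e_1,e_2)$ as the coordinate basis. Define $a$ and $b$ by $\partial_2J(e_1)=(a,b)$. Euler's relation gives $\partial_1J(e_1)=e_2$, so that
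\begin{equation}\label{e-ab}
dJ(e_1)=\begin{pmatrix}0&a\\1&b\end{pmatrix},\qquad a\neq0,\qquad b=\dv J(e_1).
\end{equation}
Here $a\neq0$ because $J$ is a diffeomorphism. If $N$ is not conservative, we can choose $e_1$ so that $b\neq0$. Differentiating \eqref{e-square} in the direction $e_2$ gives
\begin{equation}\label{e-linear}
\begin{aligned}
n(e_2)\cdot(a,b)&=\partial_2N(e_1),\\
n(e_2+e_1)\cdot(a,b+1)&=n(e_2-e_1)\cdot(a,b-1).
\end{aligned}
\end{equation}

\begin{Example}
For small $\delta$, the function \eqref{e-example} is $C^2$-close to the Euclidean norm on the unit circle, so it is a regular norm. The standard basis satisfies \eqref{e-square}, and
\[
n(e_1)=(1,\delta/6),\qquad n(e_2)=(\delta/6,1),\qquad n(e_2\pm e_1)=(\pm1,1)/\sqrt2 .
\]
Hence \eqref{e-linear} gives $a=-1$ and $b=\delta/3$.
\end{Example}

\begin{Lemma}\label{l-dense}
Regular norms which are not conservative are dense in the space of all norms.
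\end{Lemma}
\begin{proof}
Regular norms are dense: average a given norm over small rotations with a smooth weight, and add a small multiple of the Euclidean norm. So let $N$ be regular. Choose an even, positively $1$-homogeneous function $\chi$ which is smooth away from $0$, vanishes near $e_2$ and $e_2\pm e_1$, and satisfies $\chi(e_1)=0$ and $\partial_2\chi(e_1)=1$. For small $\tau$, the function $N+\tau\chi$ is a regular norm whose square map still sends $e_1$ to $e_2$.

The only coefficient of \eqref{e-linear} which changes is $\partial_2N(e_1)$, and it increases by $\tau$. If $b=0$, the second equation determines $a$, because $\partial_1N(e_2+e_1)>\partial_1N(e_2-e_1)$ by strict convexity. The first equation then determines $\tau$. Hence $b\neq0$ for all small $\tau$ with at most one exception.
\end{proof}

\subsection{Lenses and the defect}

\begin{Definition}
An $L$-pair consists of $C^1$ functions $f<g$ on an open interval $I$ with $\abs{f'},\abs{g'}\leq L$. We require that either $I=\RR$, or $I$ is bounded and $h:=g-f$ tends to $0$ at both ends. In the second case the closure of the union of the two graphs is a rectifiable Jordan curve, which we call an $L$-lens.
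\end{Definition}

We always assume $L\leq L_0$, where $L_0<\frac18$ is sufficiently small in terms of the norm and the coordinates. Then $[x-4h(x),x+4h(x)]\subset I$ for all $x\in I$, since $h$ is $2L$-Lipschitz.

\begin{Lemma}\label{l-slide}
For each $x\in I$ there is a unique $r=r(x)\in(0,2h(x)]$ such that, with
\[
u:=\big(r,\,f(x+r)-f(x)\big),\qquad v:=J(u),
\]
the point $(x,f(x))+v$ lies on the graph of $g$. The function $r$ is $C^1$, and $r=(1+O(L))h$.
\end{Lemma}
\begin{proof}
For $0<\rho\leq2h(x)$ let $u^\rho:=(\rho,f(x+\rho)-f(x))$. By homogeneity,
\[
J(u^\rho)=\rho(e_2+O(L)),\qquad dJ(u^\rho)=dJ(e_1)+O(L).
\]
Hence the function
\begin{equation}\label{e-G}
G_x(\rho):=f(x)+J_2(u^\rho)-g\big(x+J_1(u^\rho)\big)
\end{equation}
satisfies $G_x(0+)=-h(x)$ and $G_x'=1+O(L)$. It has a unique zero, of the stated size, and the implicit function theorem applies there.
\end{proof}

We regard $r$, $u$ and $v$ as functions of $x$. The slope of the base and the \emph{defect} are
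\[
s:=\frac{u_2}{r},\qquad D:=g(x+r+v_1)-f(x+r)-v_2 .
\]
Thus $D$ is the height of the upper graph above the fourth vertex, and any zero of $D$ gives an inscribed square. We need a converse which tolerates a small change of norm. Let us call a non-degenerate parallelogram a \emph{$\theta$-square} if $\abs{\tilde v-J(\tilde u)}\leq\theta\abs{\tilde u}$ for every choice of its side vectors $\tilde u,\tilde v$ with $\det(\tilde u,\tilde v)>0$. The $0$-squares are exactly the $N$-squares.

\begin{Lemma}\label{l-defect}
There is $\theta_0>0$ with the following property. If $0\leq\theta\leq\theta_0$ and the closed graphs of an $L$-pair together contain the vertices of a $\theta$-square, then $\abs{D(x)}\leq C\theta\,r(x)$ for some $x\in I$.
\end{Lemma}
\begin{proof}
By homogeneity and compactness there is $c>0$ such that, for small $\theta$, adjacent sides $y,z$ of a $\theta$-square satisfy
\[
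\abs{\det(y,z)}\geq c\big(\abs y^2+\abs z^2\big).
\]
The two diagonals then satisfy the same inequality. If instead each of $y,z$ is a chord of one of the graphs, then $\abs{\det(y,z)}\leq L(\abs y^2+\abs z^2)$. So for $L<c$ no graph contains three vertices, and the diagonals are not both chords. One side must therefore be a chord of $f$ and the opposite side a chord of $g$.

Write the first side as $[z,z+\tilde u]$, with $z=(x,f(x))$ and $\tilde u_1>0$, and the second as its translate by $\tilde v$. One of $\pm\tilde v$ is within $\theta\abs{\tilde u}$ of $J(\tilde u)$. With the same sign,
\[
h(x)=\tilde v_2+g(x)-g(x+\tilde v_1)=\pm\tilde u_1\big(1+O(L+\theta)\big).
\]
Since $h\geq0$, the sign is positive, $x\in I$ and $\frac12h(x)\leq\tilde u_1\leq2h(x)$. Now $z+\tilde v$ lies on the graph of $g$, so \eqref{e-G} gives $G_x(\tilde u_1)=O(\theta r)$. Hence $\tilde u_1-r=O(\theta r)$, and it follows that $\tilde u-u$ and $\tilde v-v$ are $O(\theta r)$. As $z+\tilde u+\tilde v$ also lies on the graph of $g$, we obtain $D(x)=O(\theta r)$.
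\end{proof}

\section{Jordan curves without squares}\label{s-counter}

We come to the first main result. Our plan is to start from two periodic graphs whose defect never vanishes, and to shrink them so slowly that the defect keeps its sign.

\subsection{Slow modulation}

Suppose that $b\neq0$. Proposition \ref{p-periodic} supplies a smooth $\RR^2$-valued function $Z(\varepsilon,t)$, which is $2\pi$-periodic in $t$ and vanishes at $\varepsilon=0$, with the following property. For small $\varepsilon>0$, the curves
\begin{equation}\label{e-periodic-curves}
P^\varepsilon(t):=te_1+Z(\varepsilon,t),\qquad R^\varepsilon:=P^\varepsilon+J(\Delta P^\varepsilon)
\end{equation}
are the graphs of an $O(\varepsilon)$-pair whose defect is $c_0\varepsilon^3+O(\varepsilon^4)$ everywhere, where $c_0\neq0$.

Fix $\alpha\in[0,\frac13)$ and choose $p>1$ with $3\alpha p\leq1$. Given a small $\varepsilon>0$, we define a width $w$ and an amplitude $\mu$ by
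\[
T:=\varepsilon^{-4},\qquad \lambda(t):=\sqrt{T^2+t^2},\qquad w:=(T/\lambda)^p,\qquad \mu:=\varepsilon w^\alpha .
\]
Then $w\leq1$, $w$ is integrable on $\RR$, and
\begin{equation}\label{e-slow}
\frac{\abs{w'}+\abs{w''}}{w}+\frac{\abs{\mu'}+\abs{\mu''}}{\mu}\leq\frac C\lambda,
\qquad
\frac1\lambda=\varepsilon^4w^{1/p}\leq\varepsilon\mu^3 .
\end{equation}
Our Jordan curve will be the closure of the two arcs
\begin{equation}\label{e-arcs}
P(t):=\Big(\int_0^tw\Big)e_1+w(t)Z(\mu(t),t),\qquad R:=P+J(\Delta P),\qquad t\in\RR .
\end{equation}

\begin{Lemma}\label{l-modulate}
For small $\varepsilon$, the arcs \eqref{e-arcs} are the lower and upper graphs of an $O(\varepsilon)$-lens, and $f,g$ are smooth on $I$. If $\alpha>0$, then $f,g\in C^{1,\alpha}(\bar I)$. At the point $x=P_1(t)$ we have
\begin{equation}\label{e-defect-size}
r(x)=w(t)\big(1+O(\varepsilon)\big),\qquad D(x)=w(t)\mu(t)^3\big(c_0+O(\varepsilon)\big).
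\end{equation}
\end{Lemma}
\begin{proof}
Put $U:=\Delta P$ and $V:=J(U)$. Since $Z(0,\cdot)=0$, \eqref{e-slow} gives $P'=w(e_1+O(\mu))$ and $P''=O(w\mu)$. Therefore $U=w(e_1+O(\mu))$, while $U'$ and $U''$ are $O(w\mu)$. By homogeneity, $V=w(e_2+O(\mu))$, while $V'$ and $V''$ are $O(w\mu)$. In summary,
\begin{equation}\label{e-derivatives}
P',R'=w\big(e_1+O(\mu)\big),\qquad P'',R''=O(w\mu).
\end{equation}
Both arcs are thus graphs of smooth functions with slope $O(\varepsilon)$. They have the same finite limits as $t\to\pm\infty$, because $w$ is integrable and tends to $0$. At $x=P_1(t)$,
\[
h(x)=V_2+g(x)-g(x+V_1)=w\big(1+O(\varepsilon)\big)>0 ,
\]
so we have a lens. Since $U_1\leq2h(x)$, the uniqueness in Lemma \ref{l-slide} shows that $u(x)=U(t)$ and $v(x)=V(t)$. This proves the estimate for $r$.

Next we consider the defect. Fix $t_0$, and let $w_0,\mu_0,\lambda_0$ be the values of $w,\mu,\lambda$ there. By \eqref{e-slow},
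\[
P'/w_0=(P^{\mu_0})'+O(1/\lambda_0)\quad\text{on }[t_0,t_0+3].
\]
Rescale the plane by $1/w_0$ and translate it so that $P(t_0)$ goes to $P^{\mu_0}(t_0)$, and use a hat for the images. Then $\hat R=R^{\mu_0}+O(1/\lambda_0)$ on $[t_0,t_0+2]$. Similarly, the fourth vertex $Q:=R(t_0)+U(t_0)$ and its periodic counterpart $Q^{\mu_0}$ satisfy $\hat Q=Q^{\mu_0}+O(1/\lambda_0)$.

We have $Q=R(t_0+1)+O(w_0\mu_0)$, so by \eqref{e-derivatives} there is $t_1\in[t_0,t_0+2]$ with $R_1(t_1)=Q_1$. At $x=P_1(t_0)$ this gives
\[
\big(0,\,D(x)/w_0\big)=\hat R(t_1)-\hat Q=R^{\mu_0}(t_1)-Q^{\mu_0}+O(1/\lambda_0).
\]
The periodic upper graph has bounded slope, so $D(x)/w_0$ differs from the periodic defect by $O(1/\lambda_0)$. Hence
\[
D(x)/w_0=c_0\mu_0^3+O(\mu_0^4+1/\lambda_0),
\]
and \eqref{e-defect-size} follows from \eqref{e-slow} and $\mu_0\leq\varepsilon$.

Finally, let $\alpha>0$, and let $x(t)$ and $\sigma(t)$ be the abscissa and the slope of either arc. By \eqref{e-derivatives}, $\abs\sigma+\abs{\sigma'}\leq Cw^\alpha$. If $\abs{t-t'}\leq1$, then
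\[
\abs{\sigma(t)-\sigma(t')}\leq C\big(w(t)\abs{t-t'}\big)^\alpha\leq C\abs{x(t)-x(t')}^\alpha .
\]
If $\abs{t-t'}\geq1$, then $w(t)+w(t')\leq C\abs{x(t)-x(t')}$, and the same conclusion follows from the bound on $\abs\sigma$. Thus $f'$ and $g'$ are $\alpha$-H\"older on $I$ and extend to its closure.
\end{proof}

\subsection{The counterexamples}

\begin{Theorem}[\textbf{Jordan curves without squares}]\label{t-counter}
\leavevmode
\begin{enumerate}
\item[(i)] Let $N$ be a regular norm which is not conservative, with coordinates chosen so that $b\neq0$. For every $\alpha\in(0,\frac13)$ and every $L>0$ there is an $L$-lens with $f,g\in C^{1,\alpha}(\bar I)$ which inscribes no $N$-square.
\item[(ii)] The space of all norms on $\RR^2$ has an open dense subset $\mathcal U$ with the following property. For each $N'\in\mathcal U$ there is a rectifiable Jordan curve, smooth away from two points, which inscribes no $N'$-square.
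\end{enumerate}
\end{Theorem}
\begin{proof}
For (i), take the lens of Lemma \ref{l-modulate} with $\varepsilon$ small. Its defect has no zero by \eqref{e-defect-size}, and Lemma \ref{l-defect} with $\theta=0$ excludes squares.

For (ii), let $N$ be as in (i), and now take $\alpha=0$. Then $\mu=\varepsilon$, and for a fixed small $\varepsilon$ we have $\abs D\geq\frac12\abs{c_0}\varepsilon^3r$ on all of $I$. By Lemma \ref{l-defect} there is $\theta>0$ such that this lens inscribes no $\theta$-square.

We claim that every $N'$-square is a $\theta$-square when the norm $N'$, which need not be regular, is close enough to $N$. If not, there are norms $N_k\to N$ and solutions $(u_k,v_k)$ of \eqref{e-square} for $N_k$ with
\[
\abs{u_k}=1,\qquad \det(u_k,v_k)>0,\qquad \abs{v_k-J(u_k)}>\theta .
\]
The vectors $v_k$ are bounded, so a subsequence converges to a solution $(u,v)$ of \eqref{e-square} for $N$ with $\det(u,v)\geq0$. If the determinant vanished, the first equation would give $v=\pm u$, contradicting the second. Hence $v=J(u)$, which contradicts $\abs{v_k-J(u_k)}>\theta$ and proves the claim.

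A single lens therefore serves for all norms in an open neighbourhood of $N$. Let $\mathcal U$ be the union of these neighbourhoods. It is dense by Lemma \ref{l-dense}.
\end{proof}

\section{Recovery of a square}\label{s-recover}

Our second main result shows that, in Theorem \ref{t-counter}(i), neither the range of $\alpha$ nor the hypothesis that the norm is not conservative can be relaxed. Cusps at the ends of the lens are allowed, and the H\"older constant need not be small.

\begin{Theorem}[\textbf{Squares at the critical exponent}]\label{t-recover}
Let $N$ be a regular norm, with any choice of $e_1$, and let $L_0>0$ be sufficiently small. Then every $L_0$-lens with $f,g\in C^{1,1/3}(\bar I)$ inscribes an $N$-square. If $N$ is conservative, then every $L_0$-lens inscribes an $N$-square.
\end{Theorem}

For the proof we measure the oscillation of the slopes near the sliding square by
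\begin{equation}\label{e-eta}
\eta(x):=\sup_{\abs{z-x}\leq2r(x)}\max\big\{\abs{f'(z)-s(x)},\,\abs{g'(z)-s(x)}\big\}.
\end{equation}
Note that $\eta\leq2L$ for any $L$-pair.

\begin{proof}[Proof of Theorem \ref{t-recover}]
Suppose there is no inscribed square. Then $D$ is continuous and has no zero, so it has a constant sign $\sigma\in\{1,-1\}$. Proposition \ref{p-area} gives a $C^1$ function $E$ on $I$ such that
\begin{equation}\label{e-use-area}
\tfrac14r^2\leq E\leq r^2,\qquad \sigma E'\geq\tfrac12\abs D-\abs F,\qquad \abs F\leq Cr\eta^3 .
\end{equation}
In particular $E$ is positive and tends to $0$ at both ends of $I$. If $N$ is conservative, the same proposition gives $F=0$. Then $E$ is monotone, which is impossible.

Now suppose that $f'$ and $g'$ are $\frac13$-H\"older with constant $K$. The chord of $f$ over $[x,x+r]$ has slope $s$, and the chord of $g$ over $[x+v_1,x+v_1+r]$ has slope $s+D/r$. Both intervals lie in $[x-2r,x+2r]$. By the mean value theorem,
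\[
\eta\leq K(4r)^{1/3}+\abs D/r,\qquad \abs D/r\leq2L_0 ,
\]
and consequently
\[
r\eta^3\leq16K^3r^2+16L_0^2\abs D .
\]
For small $L_0$, independently of $K$, the contribution of the last term is absorbed by $\frac12\abs D$ in \eqref{e-use-area}. We are left with $\sigma E'\geq-kE$, where $k=CK^3$.

If $\sigma=1$, then $e^{kx}E(x)$ is non-decreasing, so $E$ cannot tend to $0$ at the right end of $I$. If $\sigma=-1$, then $e^{-kx}E(x)$ is non-increasing, so $E$ cannot tend to $0$ at the left end. In both cases we have a contradiction.
\end{proof}

It remains to prove the two propositions used above.

\section{An area identity with cubic flux}\label{s-area}

Throughout this section $(f,g)$ is an $L$-pair. Primes on $r$, $s$, $u$ and $v$ denote derivatives in $x$. For fixed $x$, we compare the two graphs over the base of the square by means of
\[
H(z):=g(z+v_1)-f(z)-v_2,\qquad z\in[x,x+r].
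\]
By construction, $H(x)=0$ and $H(x+r)=D$. Define three functions of $x$:
\begin{gather*}
\beta:=\int_x^{x+r}H(z)\,dz,\qquad
\Psi:=\int_x^{x+r}H(z)\big(f'(z)-s\big)\,dz,\\
\Gamma:=\int_x^{x+r}\big(g'(z+v_1)-s\big)\big(f'(z)-s\big)\,dz .
\end{gather*}
We also need an integrating factor $M$, a smooth function of the slope which is determined by the norm and the coordinates:
\begin{equation}\label{e-M}
M(0)=1,\qquad \frac{M'(s)}{M(s)}=\frac{\dv J(1,s)}{\det\big((1,s),J(1,s)\big)} .
\end{equation}
By \eqref{e-ab}, $M'(0)=b$.

\begin{Proposition}[\textbf{Area identity}]\label{p-area}
The function
\[
E:=M(s)\Big(\tfrac12\det(u,v)+\beta\Big)+M'(s)\Psi
\]
is $C^1$ on $I$, and $E=(\frac12+O(L))r^2$. It satisfies
\begin{equation}\label{e-area}
E'=mD+F,\qquad F:=M'(s)\,v_1'\,\Gamma+M''(s)\,s'\,\Psi ,
\end{equation}
where $m=1+O(L)$ and $\abs F\leq Cr\eta^3$. If $N$ is conservative, then $F=0$.
\end{Proposition}

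We first record the size of each ingredient in terms of the oscillation \eqref{e-eta}.

\begin{Lemma}\label{l-sizes}
We have $\abs{r'}+r\abs{s'}+\abs{v'}\leq C\eta$, and
\[
\abs\beta\leq2r^2\eta,\qquad \abs\Psi\leq2r^2\eta^2,\qquad \abs\Gamma\leq r\eta^2 .
\]
\end{Lemma}
\begin{proof}
Differentiating $rs=f(x+r)-f(x)$ gives
\[
rs'=\big(f'(x+r)-s\big)(1+r')-\big(f'(x)-s\big),
\]
so that $r\abs{s'}\leq\eta(2+\abs{r'})$. Differentiating $f(x)+v_2=g(x+v_1)$ gives
\[
v_2'-g'(x+v_1)\,v_1'=g'(x+v_1)-f'(x)=O(\eta).
\]
Since $v'=r'J(1,s)+rs'\,\partial_2J(1,s)$, the left side equals $(1+O(L))r'+O(r\abs{s'})$. Hence $\abs{r'}\leq C\eta(1+\abs{r'})$, and the first claim follows because $\eta\leq2L$ is small. The remaining bounds follow from the definitions, since $H(x)=0$ and $\abs{\partial_zH}\leq2\eta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p-area}]
For fixed $z$, the integrands of $\beta$ and $\Psi$ are continuously differentiable in $x$, and
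\[
\partial_xH=g'(z+v_1)\,v_1'-v_2' .
\]
Thus Leibniz's rule applies, and no second derivative of $f$ or $g$ is needed. Since $\int_x^{x+r}g'(z+v_1)\,dz=u_2+D$, we find
\[
\beta'=D(1+r')+v_1'(u_2+D)-u_1v_2'=D(1+r'+v_1')-\det(u,v').
\]
Let $A:=dJ(u)$. Then $v'=Au'$, and $v=Au$ by homogeneity. Therefore
\[
\det(u,v')+\det(v,u')=(\operatorname{tr}A)\det(u,u')=\dv J(1,s)\,r^2s' .
\]
Combining the last two displays gives
\begin{equation}\label{e-tao}
\Big(\tfrac12\det(u,v)+\beta\Big)'=D(1+r'+v_1')-\tfrac12\dv J(1,s)\,r^2s' .
\end{equation}
In the Euclidean case the last term vanishes, and \eqref{e-tao} is Tao's conservation law \cite{tao}.

In general the last term is of first order in $\eta$, and we reduce it in two steps. By \eqref{e-M}, $M'(s)\det(u,v)=M(s)\dv J(1,s)\,r^2$. Hence
\begin{equation}\label{e-step-one}
\Big[M(s)\Big(\tfrac12\det(u,v)+\beta\Big)\Big]'=M(s)(1+r'+v_1')D+M'(s)\,s'\beta ,
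\end{equation}
and the error is now of second order. Next, Leibniz's rule gives
\[
\Psi'=D\big(f'(x+r)-s\big)(1+r')+\int_x^{x+r}\partial_xH\,\big(f'(z)-s\big)\,dz-s'\beta .
\]
The function $f'-s$ has integral zero over $[x,x+r]$, so in the middle term we may subtract the constant $sv_1'-v_2'$ from $\partial_xH$. This yields
\begin{equation}\label{e-step-two}
\Psi'=D\big(f'(x+r)-s\big)(1+r')+v_1'\Gamma-s'\beta .
\end{equation}
When we add $(M'(s)\Psi)'$ to \eqref{e-step-one}, the terms in $s'\beta$ cancel. What remains is \eqref{e-area}, with
\[
m=M(s)(1+r'+v_1')+M'(s)\big(f'(x+r)-s\big)(1+r').
\]
The estimates for $E$, $m$ and $F$ follow from Lemma \ref{l-sizes}, together with $\abs s\leq L$, $\eta\leq2L$ and $\det(u,v)=(1+O(L))r^2$. If $N$ is conservative, then $M\equiv1$ and so $F=0$.
\end{proof}

\section{Periodic graphs with non-vanishing defect}\label{s-periodic}

Our last task is to construct the periodic curves used in Section \ref{s-counter}. Trigonometric polynomials are understood to be real and $2\pi$-periodic.

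\begin{Proposition}[\textbf{Periodic construction}]\label{p-periodic}
Let $N$ be regular and put $\varphi(t):=\cos t+\cos2t$. There are trigonometric polynomials $\xi_2,\xi_3$ such that, for
\[
Z(\varepsilon,t):=\big(-\varepsilon b\varphi(t)+\varepsilon^2\xi_2(t)+\varepsilon^3\xi_3(t),\ \varepsilon\varphi(t)\big)
\]
and small $\varepsilon>0$, the curves \eqref{e-periodic-curves} are the graphs of a smooth $2\pi$-periodic $O(\varepsilon)$-pair. Uniformly on $\RR$, its defect satisfies
\[
D=c_0\varepsilon^3+O(\varepsilon^4),\qquad c_0:=ab\,(1-\cos1)^2 .
\]
In particular, if $b\neq0$, then $c_0\neq0$ and the union of the two graphs inscribes no $N$-square.
\end{Proposition}

The proof has two parts. We first choose $\xi_2$ and $\xi_3$ to make the defect constant up to third order. The area identity then tells us the constants.

For the moment let $\xi_2,\xi_3$ be arbitrary trigonometric polynomials. We drop the superscript $\varepsilon$ and write $U:=\Delta P$ and $V:=J(U)$. All error terms below are smooth in $(\varepsilon,t)$ and periodic in $t$, so the estimates may be differentiated in $t$. We have
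\[
U=e_1+\varepsilon\Delta\varphi\,(-b,1)+O(\varepsilon^2),
\]
and so \eqref{e-ab} gives
\begin{equation}\label{e-V}
V=e_2+\varepsilon a\,\Delta\varphi\;e_1+O(\varepsilon^2).
\end{equation}
It follows that $P$ and $R=P+V$ are the graphs of smooth $2\pi$-periodic functions
\begin{equation}\label{e-fg}
f=\varepsilon\varphi+O(\varepsilon^2),\qquad g=1+\varepsilon\varphi+O(\varepsilon^2),
\end{equation}
and these expansions may also be differentiated. By the uniqueness in Lemma \ref{l-slide}, $u(x)=U(t)$ and $v(x)=V(t)$ at $x=P_1(t)$.

\begin{Lemma}\label{l-constant}
We can choose $\xi_2,\xi_3$ so that $D=c_2\varepsilon^2+c_3\varepsilon^3+O(\varepsilon^4)$ for some constants $c_2,c_3$.
\end{Lemma}
\begin{proof}
The fourth vertex of the square based at $P(t)$ is $P(t+1)+V(t)=R(t+1)-\Delta V(t)$. Both $\Delta V$ and the derivatives of $g$ are $O(\varepsilon)$. Taylor's formula at $R_1(t+1)$ therefore gives
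\begin{equation}\label{e-taylor}
D(P_1(t))=\Delta V_2-\gamma_1(t+1)\,\Delta V_1+\tfrac12\gamma_2(t+1)\,(\Delta V_1)^2+O(\varepsilon^4),
\end{equation}
where $\gamma_1:=R_2'/R_1'$ and $\gamma_2:=\gamma_1'/R_1'$.

At $\varepsilon=0$ the functions $U$ and $R_1'$ are constant. Hence the Taylor coefficients in $\varepsilon$ of $V$, $\gamma_1$ and $\gamma_2$ are trigonometric polynomials. By \eqref{e-V}, the right side of \eqref{e-taylor} thus has the form
\[
\varepsilon^2d_2(t)+\varepsilon^3d_3(t)+O(\varepsilon^4),
\]
with trigonometric polynomials $d_2$ and $d_3$.

Suppose we add a trigonometric polynomial $\psi$ to $\xi_j$, where $j\in\{2,3\}$. This changes $U$ by $\varepsilon^j\Delta\psi\,e_1$, and so it changes $V$ by $\varepsilon^j\Delta\psi\,e_2+O(\varepsilon^{j+1})$. Each factor in the two products in \eqref{e-taylor} is $O(\varepsilon)$ and changes by $O(\varepsilon^j)$, so the products change by $O(\varepsilon^{j+1})$. The effect is to add $\Delta^2\psi$ to $d_j$ and to leave the lower coefficients alone.

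The operator $\Delta^2$ multiplies $e^{ikt}$ by $(e^{ik}-1)^2$, which is non-zero for every integer $k\neq0$ because $\pi$ is irrational. Its range is therefore the space of trigonometric polynomials with mean zero. We choose $\xi_2$ to make $d_2$ constant, and then $\xi_3$ to make $d_3$ constant.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p-periodic}]
Take $\xi_2,\xi_3$ from Lemma \ref{l-constant}. The function $E$ of Proposition \ref{p-area} is $2\pi$-periodic, so averaging \eqref{e-area} in $x$ gives
\begin{equation}\label{e-balance}
\mean{mD}=-\mean F,\qquad m=1+O(\varepsilon).
\end{equation}
We compute $F$ to leading order. By \eqref{e-V} and \eqref{e-fg}, as functions of $x$,
\begin{gather*}
r=1+O(\varepsilon),\qquad s=\varepsilon\Delta\varphi+O(\varepsilon^2),\qquad s'=O(\varepsilon),\\
v_1=O(\varepsilon),\qquad v_1'=\varepsilon a(\Delta\varphi)'+O(\varepsilon^2).
\end{gather*}
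Moreover $\partial_zH=g'(z+v_1)-f'(z)=O(\varepsilon^2)$. Hence $\Psi=O(\varepsilon^3)$, and the second term of $F$ is $O(\varepsilon^4)$. For the first term we have $M'(s)=b+O(\varepsilon)$ and
\begin{align*}
\Gamma&=\varepsilon^2\int_x^{x+1}\big(\varphi'(z)-\Delta\varphi(x)\big)^2dz+O(\varepsilon^3)\\
&=\varepsilon^2\Big(\int_x^{x+1}\varphi'(z)^2\,dz-\big(\Delta\varphi(x)\big)^2\Big)+O(\varepsilon^3).
\end{align*}
Since $(\Delta\varphi)'(\Delta\varphi)^2$ has mean zero, an integration by parts yields
\[
\mean F=-ab\,\varepsilon^3\mean{\Delta\varphi\cdot\Delta\big((\varphi')^2\big)}+O(\varepsilon^4).
\]
For our choice of $\varphi$,
\[
(\varphi')^2=\tfrac52+2\cos t-\tfrac12\cos2t-2\cos3t-2\cos4t .
\]
For positive integers $k$ and $l$, the mean of $(\Delta\cos kt)(\Delta\cos lt)$ is $1-\cos k$ if $k=l$, and is zero otherwise. Therefore
\[
\mean{\Delta\varphi\cdot\Delta\big((\varphi')^2\big)}=2(1-\cos1)-\tfrac12(1-\cos2)=(1-\cos1)^2 .
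\]
Comparing powers of $\varepsilon$ in \eqref{e-balance} gives first $c_2=0$ and then $c_3=ab(1-\cos1)^2$. The final assertion follows from $a\neq0$ and Lemma \ref{l-defect}.
\end{proof}

\begin{Remark}
The set $\mathcal U$ of Theorem \ref{t-counter} cannot contain every non-Euclidean norm. A regular norm which is invariant under the quarter turn has the ordinary squares, and so the theorem of Asano and Ike \cite{asanoike} applies to it. For other conservative norms, Theorem \ref{t-recover} rules out counterexamples of the kind built here, but we do not know whether every rectifiable Jordan curve inscribes a square. For arbitrary Jordan curves, the conservative case contains Toeplitz's question and remains open.
\end{Remark}

\end{document}
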